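# The sharp Hardy–Rellich inequality on cones by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berchio and Caldiroli found the best constant in the power-weighted Hardy–Rellich inequality on cones, for every weight and every prescribed set of angular eigenvalues. We give a short proof. On each angular mode, pairing the Laplacian with a suitable first-order multiplier gives an exact multiple of the gradient energy. The Cauchy–Schwarz inequality then gives the sharp constant, and its equality case shows that there are no extremals.

## 1. The theorem and its history

Let $N\ge2$ and $\alpha\in\mathbb R$. Let $\Sigma\subseteq S^{N-1}$ be a $C^2$ domain, possibly the whole sphere, and let $C_\Sigma=\{r\omega:r>0,\ \omega\in\Sigma\}$. For real-valued $u$ put
$$
F(u)=\int_{C_\Sigma}|x|^\alpha|\Delta u|^2\,dx,\qquad G(u)=\int_{C_\Sigma}|x|^{\alpha-2}|\nabla u|^2\,dx .
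$$
Let $\Lambda_\Sigma$ be the Dirichlet spectrum of the Laplace–Beltrami operator $-\Delta_\sigma$ on $\Sigma$, and fix a nonempty set $\Lambda\subseteq\Lambda_\Sigma$.

Let $\mathcal H_\Lambda$ consist of the functions $u\in H^2\cap H^1_0(C_\Sigma)$ such that

- $u$ vanishes near $0$ and near $\infty$;
- for a.e. $r$, the function $u(r\,\cdot)$ is orthogonal in $L^2(\Sigma)$ to every eigenfunction whose eigenvalue is not in $\Lambda$.

The class denoted $C^2_0(C_\Sigma;\Lambda)$ in [BC] is $\mathcal C_\Lambda=\mathcal H_\Lambda\cap C^2(\overline{C_\Sigma})$. Set
$$
a=\frac{N+\alpha-4}{2},\qquad b=\frac{N-\alpha}{2},\qquad
m(\lambda)=\frac{(ab+\lambda)^2}{a^2+\lambda}\quad(\lambda>0),\qquad m(0)=b^2 .
$$
In the notation of [BC], $a=\widehat\gamma_\alpha$ and $ab=\gamma_\alpha$. The spectrum is discrete and $m(\lambda)\to\infty$ as $\lambda\to\infty$, so $\mu=\min_{\lambda\in\Lambda}m(\lambda)$ exists.

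**Theorem 1** (Berchio–Caldiroli [BC, Theorem 2.1]). *For every $u\in\mathcal H_\Lambda$, and in particular for every $u\in\mathcal C_\Lambda$,*
$$
F(u)\ge\mu\,G(u).
$$
*The constant is optimal: if $\varphi$ is an eigenfunction whose eigenvalue $\lambda\in\Lambda$ satisfies $m(\lambda)=\mu$, then $F/G\to\mu$ along a family $f_\varepsilon(r)\varphi(\omega)$ with $f_\varepsilon\in C_c^\infty(0,\infty)$.*

The functions $f_\varepsilon\varphi$ are the ones used in [BC]. They always belong to $\mathcal H_\Lambda$, since eigenfunctions of a $C^2$ domain lie in $H^2$ [GT, Theorem 8.12]. They belong to $\mathcal C_\Lambda$ when $\varphi\in C^2(\overline\Sigma)$, which [BC] uses tacitly. This holds on the whole sphere and whenever $\partial\Sigma$ is $C^{2,\beta}$ for some $\beta>0$. The appendix, which is independent of the proof, shows that optimality in $\mathcal C_\Lambda$ needs no such condition if $\Lambda_\Sigma\setminus\Lambda$ is finite, and can fail without it for general $\Lambda$.

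### Previous proofs

On $\mathbb R^N\setminus\{0\}$ with $\alpha=0$, the constant is due to Tertikas and Zographopoulos [TZ] for $N\ge5$, and to Beckner [B] and Ghoussoub and Moradifam [GM] for $N=3,4$. Weighted cases appear in [TZ, GM, CM2]. All weights are covered by Cassano, Cossetti and Fanelli [CCF], who also allow general angular operators, and by Gesztesy, Pang, Parmentier and Stanfill [GPPS].

The shortest proofs I know separate variables and expand the square of the resulting second-order operator. They then continue in one of two ways.

1. Cazacu's proof [C] estimates the terms by one-dimensional Hardy inequalities and optimizes an auxiliary parameter. The weighted proofs in [CCF] and [GPPS, Appendix A] also rest on one-dimensional Hardy-type inequalities.
2. The proof in [BC] passes to a cylinder and takes the expansion of $F$ from [CM1, Lemma 3.4]. It then shows that the quotient is monotone under rescaling, by checking the sign of an auxiliary polynomial in $\lambda$.

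### What is new

We replace the expansion and all the subsequent estimates by one identity. For $u=f(r)\varphi(\omega)$ with $-\Delta_\sigma\varphi=\lambda\varphi$,
$$
\int_{C_\Sigma}|x|^{\alpha-2}\,\Delta u\,\big(a\,x\cdot\nabla u-\lambda u\big)\,dx=(ab+\lambda)\,G(u). \tag{1}
$$
This identity supplies the numerator of $m(\lambda)$, and Cauchy–Schwarz supplies the denominator. No Hardy inequality, optimization, monotonicity argument or sign check is needed.

Multipliers built from $x\cdot\nabla u$ and $u$ go back to Rellich and Pohozaev. They also underlie the factorization method of [GL, GPPS]. With coefficients independent of the mode, that method gives the radial constant $b^2$ for a restricted range of $\alpha$ [GPPS, Corollary 2.5]. To my knowledge, the mode-dependent choice in (1) and the resulting proof are new. The separation of variables and the test functions are standard.

## 2. Proof of Theorem 1

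Write $D=r\,\partial_r$. Since $a+b=N-2$, polar coordinates give
$$
r^2\Delta=D^2+(a+b)D+\Delta_\sigma,\qquad r^2|\nabla u|^2=(Du)^2+|\nabla_\sigma u|^2,\qquad |x|^{\alpha-4}dx=r^{2a-1}dr\,d\sigma .
$$
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2((0,\infty),r^{2a-1}dr)$. For $\lambda\ge0$ put
$$
L_\lambda f=D^2f+(a+b)Df-\lambda f,\qquad E_\lambda(f)=\|Df\|^2+\lambda\|f\|^2 .
$$

**Step 1: one mode.** Let $f\in H^2(0,\infty)$ have compact support in $(0,\infty)$, and put $g=Df$. Then
$$
(ag-\lambda f)\,L_\lambda f-(ab+\lambda)(g^2+\lambda f^2)=(D+2a)\Big(\frac a2\,g^2-\lambda fg-\frac{\lambda b}{2}\,f^2\Big),
$$
because both sides equal $(ag-\lambda f)Dg+(a^2-\lambda)g^2-\lambda(2a+b)fg-\lambda ab f^2$. Since $r^{2a-1}(D+2a)P=(r^{2a}P)'$, the right side integrates to zero. This gives (1), in the form
$$
\langle L_\lambda f,\;ag-\lambda f\rangle=(ab+\lambda)\,E_\lambda(f). \tag{2}
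$$
By Cauchy–Schwarz in $\mathbb R^2$,
$$
(ag-\lambda f)^2\le(a^2+\lambda)(g^2+\lambda f^2). \tag{3}
$$
Hence Cauchy–Schwarz in (2) gives $(ab+\lambda)^2E_\lambda(f)^2\le\|L_\lambda f\|^2\,(a^2+\lambda)E_\lambda(f)$, that is,
$$
\|L_\lambda f\|^2\ge m(\lambda)\,E_\lambda(f). \tag{4}
$$
In the degenerate case $a=\lambda=0$, (4) follows in the same way from $\langle L_0f,g\rangle=\int_0^\infty gg'\,dr+b\|g\|^2=b\|g\|^2$.

**Step 2: summation.** Let $(\varphi_j)$ be an orthonormal basis of $L^2(\Sigma)$ of Dirichlet eigenfunctions, with eigenvalues $\lambda_j$. If $v\in H^2\cap H_0^1(\Sigma)$ has coefficients $v_j$, Green's formula shows that $-\Delta_\sigma v$ has coefficients $\lambda_jv_j$ and that $\int_\Sigma|\nabla_\sigma v|^2=\sum_j\lambda_jv_j^2$.

For $u\in\mathcal H_\Lambda$ put $f_j(r)=\int_\Sigma u(r\omega)\varphi_j(\omega)\,d\sigma$. These are compactly supported $H^2$ functions, and $f_j=0$ unless $\lambda_j\in\Lambda$. Parseval's identity in $\omega$, integrated in $r$, gives
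$$
F(u)=\sum_{\lambda_j\in\Lambda}\|L_{\lambda_j}f_j\|^2,\qquad G(u)=\sum_{\lambda_j\in\Lambda}E_{\lambda_j}(f_j). \tag{5}
$$
So (4) implies $F(u)\ge\mu\,G(u)$.

**Step 3: optimality.** Fix $0\ne\chi\in C_c^\infty(\mathbb R)$ and put $f_\varepsilon(r)=r^{-a}\chi(\varepsilon\log r)$. Applying $D$ replaces $\chi$ by $\varepsilon\chi'-a\chi$. Therefore
$$
\frac{F(f_\varepsilon\varphi)}{G(f_\varepsilon\varphi)}
=\frac{\int_{\mathbb R}\big(\varepsilon^2\chi''+(b-a)\varepsilon\chi'-(ab+\lambda)\chi\big)^2}{\int_{\mathbb R}\big((\varepsilon\chi'-a\chi)^2+\lambda\chi^2\big)}
\longrightarrow m(\lambda)=\mu\qquad(\varepsilon\to0).
$$
If $a=\lambda=0$, cancel $\varepsilon^2$ before taking the limit. ∎

**Where the multiplier comes from.** The energy density of a mode is the squared length of the vector $(g,\sqrt\lambda f)$. For the formal extremal $f=r^{-a}$, this vector is parallel to $(a,-\sqrt\lambda)$. The multiplier $ag-\lambda f$ is the scalar product of the two vectors.

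## 3. A by-product: exact remainder and non-attainment

The two sides of (3) differ by $\lambda(g+af)^2$. So for $\lambda>0$ and $c=(ab+\lambda)/(a^2+\lambda)$, identity (2) gives
$$
\|L_\lambda f\|^2-m(\lambda)E_\lambda(f)=\|L_\lambda f-c\,(ag-\lambda f)\|^2+\lambda c^2\,\|(D+a)f\|^2 . \tag{6}
$$
For $\lambda=0$, the two terms of $L_0f=(D+a)g+bg$ are orthogonal, so
$$
\|L_0f\|^2-m(0)E_0(f)=\|(D+a)g\|^2 . \tag{7}
$$
These identities also give the non-attainment theorem of [BC].

**Corollary 2.** *Suppose that $\min_{\Lambda_\Sigma}m>0$. Let $u$ belong to the completion of $\mathcal C_{\Lambda_\Sigma}$ in the norm $F^{1/2}$, and suppose that its modes with $\lambda_j\notin\Lambda$ vanish. If $F(u)=\mu\,G(u)$, then $u=0$.*

*Proof.* By Theorem 1, $F$ controls $G$. Thus $L_{\lambda_j}f_j$, $g_j=Df_j$ and $\sqrt{\lambda_j}f_j$ converge in $\|\cdot\|$ along a sequence approximating $u$, and (5)–(7) pass to the limit.

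Equality forces every remainder to vanish, and $c\ne0$ by hypothesis. Hence $(D+a)f_j=0$ if $\lambda_j>0$, and $(D+a)g_j=0$ if $\lambda_j=0$. The kernel of $D+a$ is spanned by $r^{-a}$, which has infinite norm. So $E_{\lambda_j}(f_j)=0$ for all $j$, and $F(u)=\mu\,G(u)=0$. ∎

## Appendix. Test functions that are $C^2$ up to the boundary

The following point concerns the formulation of the theorem when $\partial\Sigma$ is only $C^2$. It arises whichever proof is used.

**Proposition 3.**

(i) *If $\Lambda_\Sigma\setminus\Lambda$ is finite, in particular if $\Lambda=\Lambda_\Sigma$, then $\inf_{\mathcal C_\Lambda\setminus\{0\}}F/G=\mu$ for every $C^2$ domain $\Sigma$.*

(ii) *There is a $C^2$ domain $\Sigma\subset S^2$, with first eigenvalue $\lambda_1$, such that $\mathcal C_{\{\lambda_1\}}=\{0\}$.*

*Proof.* (i) The space $V=\{\psi\in C^2(\overline\Sigma):\psi|_{\partial\Sigma}=0\}$ is dense in $H^2\cap H_0^1(\Sigma)$. To see this, localize, flatten the boundary by a $C^2$ chart, extend by odd reflection, and convolve with a radial mollifier.

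Let $\Pi$ be the $L^2$ projection onto the finite-dimensional span $W$ of the excluded eigenfunctions. By density $\Pi V=W$, so $\Pi$ has a linear right inverse $R:W\to V$. Take $\varphi$ as in Theorem 1, and $\psi_n\in V$ with $\psi_n\to\varphi$ in $H^2$. Since $\Pi\psi_n\to0$, the functions $f_\varepsilon\,(\psi_n-R\Pi\psi_n)\in\mathcal C_\Lambda$ converge to $f_\varepsilon\varphi$ in $H^2$. Now apply Theorem 1.

(ii) On the unit disc $B\subset\mathbb C$ let
$$
h(z)=\sum_{n\ge2}\frac{z^n}{n^2\log n},\qquad \Phi(z)=\int_0^ze^{i\delta h(\zeta)}\,d\zeta .
$$
The function $h$ is Hölder continuous on $\overline B$, since $|z^n-w^n|\le(2n|z-w|)^{1/2}$. For small $\delta>0$ we have $|\Phi'-1|\le\frac12$. Then $\Phi$ is a $C^1$ diffeomorphism of $\overline B$ onto the closure of a domain $\Omega$.

The curve $\theta\mapsto\Phi(e^{i\theta})$ has continuous positive speed and tangent angle
$$
\theta+\frac\pi2+\delta\sum_{n\ge2}\frac{\cos n\theta}{n^2\log n}.
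$$
This angle is $C^1$, because a series $\sum c_n\sin n\theta$ with $c_n\downarrow0$ and $nc_n\to0$ converges uniformly [Z, Chapter V, Theorem 1.3]. Parametrizing by arclength shows that $\partial\Omega$ is $C^2$.

Identify $\Omega$ with a domain $\Sigma\subset S^2$ by stereographic projection. The first eigenfunction $\varphi>0$ of $\Sigma$ solves $-\Delta\varphi=\lambda_1\rho\varphi$ in $\Omega$, with $\rho$ smooth and positive.

Suppose that $\varphi\in C^2(\overline\Omega)$. Then $v=\varphi\circ\Phi$ vanishes on $\partial B$, and
$$
-\Delta v=\lambda_1|\Phi'|^2\,(\rho\varphi)\circ\Phi
$$
is nonnegative and Hölder continuous on $\overline B$. Schauder regularity in the disc gives $v\in C^2(\overline B)$ [GT, Corollary 4.14], and Hopf's lemma gives $\nabla v\ne0$ on $\partial B$. Therefore
$$
\log|\Phi'|=\log|\nabla v|-\log\big|(\nabla\varphi)\circ\Phi\big|
$$
has bounded gradient near $\partial B$. But that gradient has length $\delta|h'|$, and $h'(t)\to\infty$ as $t\uparrow1$. Hence $\varphi\notin C^2(\overline\Omega)$.

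Since $\lambda_1$ is simple, every element of $\mathcal C_{\{\lambda_1\}}$ has the form $f(r)\varphi(\omega)$, and so must vanish. ∎
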